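\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{mainthm}{Main theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\End}{\mathrm{End}}

\begin{document}
\title{Universal groups of cellular automata with property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the group of cellular automata generated by even symbol permutations and partial shifts has a commutator subgroup with Kazhdan's property (T), over every finitely generated group and for all alphabets of size $p^n$ with $p$ prime and $n\ge16$.

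We deduce that one Kazhdan group of one-dimensional cellular automata contains all finitely generated groups of such automata, and that one Kazhdan group of two-dimensional cellular automata contains the entire automorphism group of every one-dimensional full shift.
\end{abstract}
\maketitle

\section{Introduction}
The reversible cellular automata on a finite alphabet $A$ form the automorphism group $\Aut(A^\Z)$ of the full shift, whose study goes back to Hedlund~\cite{hedlund} and to Boyle, Lind and Rudolph~\cite{blr}. If $|A|\ge2$, this group is countable and residually finite, contains free groups and all finite groups, and is not finitely generated. Kim and Roush~\cite{kr} showed that it embeds in the automorphism group of every infinite mixing shift of finite type. In particular, its supply of subgroups does not depend on $A$.

It is natural to ask how much of this supply fits inside a single finitely generated group of automata. Salo~\cite{salo} considered alphabets that are products of several \emph{tracks}, and the group generated by permutations of the alphabet and shifts of individual tracks. He proved that, apart from small exceptions, this group contains a copy of every finitely generated subgroup of $\Aut(A^\Z)$. He also asked whether a finitely generated subgroup can contain a copy of the whole of $\Aut(A^\Z)$.

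One may ask the same questions with finite generation replaced by the much stronger property (T). Infinite Kazhdan groups of automata are easy to find among \emph{linear} automata, for instance $\SL_3(\F_2[t])$. We show that there are also Kazhdan groups of automata which are universal.

Let $G$ be a finitely generated group. We write $P_{p,n}(G)$ for the subgroup of $\Aut((\F_p^n)^G)$ generated by the even permutations of the alphabet $\F_p^n$ and the shifts of its $n$ tracks, and $\Gamma_{p,n}(G)$ for the commutator subgroup of $P_{p,n}(G)$.

\begin{mainthm}[= Theorems~\ref{thm:t} and~\ref{thm:commutator}, Corollary~\ref{coro:main}]
Let $p$ be a prime, and assume that $n\ge16$, or that $p\ge11$ and $n\ge4$. Then $\Gamma_{p,n}(G)$ has property (T) for every finitely generated group $G$. Moreover:
\begin{enumerate}
\item $\Gamma_{2,16}(\Z)$ contains a copy of every finitely generated subgroup of $\Aut(A^\Z)$, for every finite alphabet $A$;
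\item for some $n\ge16$, the group $\Gamma_{2,n}(\Z^2)$ contains a copy of the whole group $\Aut(A^\Z)$, for every finite alphabet $A$.
\end{enumerate}
\end{mainthm}

Part (1) upgrades Salo's theorem from finite generation to property (T). Part (2) gives a positive answer to his question, again with property (T), if two-dimensional automata are allowed. We stress that it falls short of the question as he posed it, which concerns one-dimensional automata. Neither do we decide whether the commutator subgroup of $\Aut(A^\Z)$ itself has property (T).

We also show that, for $n\ge5$, the group $\Gamma_{p,n}(\Z)$ acts as the full alternating group on the periodic orbits of each prime length. A fixed finite set of cellular automata therefore turns all these alternating groups into expanders.

Our proof of property (T) uses the method of Caprace and Kassabov~\cite{ck} and of Bartholdi and Kassabov~\cite{bk} for groups of tame automorphisms: a cycle of abelian subgroups, any two of which generate a group of class at most $2$. We adapt it to small characteristic by grouping tracks together. The embeddings use the ``conveyor belts'' of~\cite{kr,salo}. The additional idea behind part (2) is to lay the belts along Kari's plane-filling paths~\cite{kari}. These are never periodic, so one family of belts serves for automata of all radii at once.

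\subsection{Property (T)}
A group $\Gamma$ has \emph{property (T)} if there are a finite set $\Sigma\subseteq\Gamma$ and a constant $\kappa>0$ such that, in every unitary representation without non-zero invariant vectors, each unit vector is moved at least $\kappa$ by some element of $\Sigma$. The Schreier graphs of the finite transitive actions of such a group, taken with respect to a fixed finite generating set, form a family of expanders. We refer to~\cite{bhv} for these facts.

We shall verify the property by showing that the fixed spaces of certain finite subgroups are nearly orthogonal. This criterion is due to Dymara and Januszkiewicz~\cite{dj}, and was developed in~\cite{ej,kassabov}. The case we need is short, and we include its proof.

\section{Cellular automata}
Fix a prime $p$, an integer $n\ge4$, and a group $G$ with a finite symmetric generating set $S$. Write $\F=\F_p$. A \emph{configuration} is an element $x=(x_1,\dots,x_n)$ of $X=(\F^n)^G$, and $x_i\in\F^G$ is its $i$th \emph{track}. The group $G$ acts by $(gx)(h)=x(g^{-1}h)$, and $\Aut(X)$ is the group of homeomorphisms of $X$ commuting with this action.

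A permutation of $\F^n$, applied at every site, gives an element of $\Aut(X)$ called a \emph{symbol permutation}. For $g\in G$ and a function $y$ on $G$, put $(R_gy)(h)=y(hg)$. The \emph{partial shift} $\sigma_i(g)\in\Aut(X)$ applies $R_g$ to the $i$th track and leaves the others alone. Thus
\[
P_{p,n}(G)=\langle\Alt(\F^n),\ \sigma_i(g):1\le i\le n,\ g\in G\rangle .
\]

A \emph{local function} is a map $\varphi\colon X\to\F$ that depends on finitely many of the coordinates $x_i(g)$. We say that it \emph{reads} the tracks on which it depends. Every local function is a polynomial in the $x_i(g)$. We use the same letter for the equivariant map $X\to\F^G$ given by $\varphi(x)(h)=\varphi(h^{-1}x)$. With this convention, expressions such as $R_gx_j$ and $x_jx_l$ are local functions.

\begin{definition}
If $\varphi$ does not read track $i$, the \emph{transvection} $t_i(\varphi)\in\Aut(X)$ replaces $x_i$ by $x_i+\varphi(x)$ and leaves the other tracks unchanged. It \emph{has a spare track} if there is also some $j\ne i$ which $\varphi$ does not read.
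\end{definition}

Taking $G$ trivial, we obtain transvections of the finite set $\F^k$. We shall twice use two classical facts. First, if the supports of two permutations meet in exactly one point, then their commutator is a $3$-cycle. Second, a $2$-transitive group containing a $3$-cycle contains the alternating group.

\begin{lemma}\label{lem:alt}
For $k\ge4$, the transvections of $\F^k$ with a spare coordinate generate $\Alt(\F^k)$.
\end{lemma}
\begin{proof}
If $p$ is odd, these transvections have odd order. If $p=2$, they are involutions whose transpositions are paired off by the spare coordinate. So they are even in both cases.

They include the translations along the axes and the elementary matrices, so they generate a $2$-transitive group. Let $\varphi$ be the indicator function of the plane $\langle e_1,e_2\rangle$, and $\psi$ that of the plane $\langle e_3,e_4\rangle$. Then $t_1(\varphi)$ and $t_3(\psi)$ have spare coordinates, and their supports are these two planes, which meet only in $0$. Their commutator is therefore a $3$-cycle.
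\end{proof}

\section{Transvections}
From now on we assume that the tracks can be divided into four sets in such a way that, in the resulting decomposition
\[
\F^n=V_0\oplus V_1\oplus V_2\oplus V_3,
\]
each $V_a$ has at least $11$ elements. This is possible under the hypotheses of the Main theorem. Write a configuration as $(y_0,y_1,y_2,y_3)$ with $y_a\in V_a^G$, and read the indices modulo $4$.

\begin{definition}
For $a=1,2,3$, let $U_a$ be the group of maps
\[
y_a\mapsto y_a+\lambda(y_{a+1}),\qquad\lambda\colon V_{a+1}\to V_a\text{ linear}.
\]
Let $U_0$ be the group of maps
\[
y_0\mapsto y_0+c+\sum_{s\in S\cup\{1\}}\lambda_s(R_sy_1)+\beta(y_1,y_2),
\]
with $c\in V_0$, with $\lambda_s\colon V_1\to V_0$ linear, and with $\beta\colon V_1\times V_2\to V_0$ bilinear. Here $\lambda$, $\lambda_s$ and $\beta$ are applied site by site, and the components that are not displayed remain unchanged. We put $\Gamma=\langle U_0,U_1,U_2,U_3\rangle$.
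\end{definition}

Each $U_a$ is a finite abelian group. We first prove property (T) for $\Gamma$, and then identify $\Gamma$ with $\Gamma_{p,n}(G)$.

\begin{thm}\label{thm:t}
The group $\Gamma$ has property (T).
\end{thm}
\begin{proof}
Let $\pi$ be a unitary representation of $\Gamma$. Let $P_a$ be the orthogonal projection onto the $U_a$-fixed vectors, and put $Q_a=1-P_a$ and $\varepsilon=11^{-1/2}$. We claim that
\begin{equation}\label{eq:pair}
Q_aQ_b+Q_bQ_a\ge-\varepsilon(Q_a+Q_b)\qquad\text{for }a\ne b.
\end{equation}
If $Q_a$ and $Q_b$ commute, the left side is non-negative. This takes care of the pair $\{1,3\}$, because $U_1$ and $U_3$ commute. The other pairs, suitably ordered, are
\[
(a,b)=(0,1),\ (0,2),\ (1,2),\ (2,3),\ (3,0).
\]
In each of them, an element $u\in U_a$ adds to $y_a$ an expression that is affine in $y_b$, while an element $v\in U_b$ adds to $y_b$ an expression involving neither $y_a$ nor $y_b$. Up to sign, the commutator $[u,v]$ adds to $y_a$ the result of substituting the second expression into the $y_b$-linear part of the first. This result involves neither $y_a$ nor $y_b$. Hence $[u,v]$ is central in $\langle U_a,U_b\rangle$, and is additive in $u$ and in $v$.

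For $e\in\End(V_b)$, let $ev\in U_b$ be obtained by applying $e$ to the expression that $v$ adds. Let $ue\in U_a$ be obtained by substituting $e(y_b)$ for $y_b$ in the expression that $u$ adds. Then $U_b$ is a module over $\End(V_b)$, and $[u,ev]=[ue,v]$.

Decompose the space according to the characters $\chi$ of the finite central subgroup generated by the $[u,v]$. Both $P_a$ and $P_b$ preserve this decomposition, so we may work in one summand. Set
\[
U_b^0=\{v\in U_b:\chi([u,v])=1\text{ for all }u\in U_a\}.
\]
This is an $\End(V_b)$-submodule of $U_b$. If it equals $U_b$, then $P_a$ and $P_b$ commute on our summand, and~\eqref{eq:pair} holds there.

Otherwise $U_b/U_b^0$ is a non-zero module over the matrix ring $\End(V_b)$, so it has at least $|V_b|\ge11$ elements. If $v\notin U_b^0$, then some $\pi(u)$ commutes with $\pi(v)$ up to a scalar different from $1$, which forces $P_a\pi(v)P_a=0$. Averaging over $v\in U_b$ gives $\|P_aP_bP_a\|\le1/11$, that is, $\|P_aP_b\|\le\varepsilon$. It follows that $\|P_a+P_b\|\le1+\varepsilon$, so $Q_a+Q_b\ge1-\varepsilon$. Then $(Q_a+Q_b)^2\ge(1-\varepsilon)(Q_a+Q_b)$, which is~\eqref{eq:pair}.

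Now put $\Delta=Q_0+Q_1+Q_2+Q_3$. Summing~\eqref{eq:pair} over all pairs gives
\[
\Delta^2\ge(1-3\varepsilon)\Delta,\qquad\text{with }1-3\varepsilon>0.
\]
The kernel of $\Delta$ is the space of $\Gamma$-invariant vectors. If this space is zero, then $\Delta\ge1-3\varepsilon$, so for each unit vector $\xi$ there is an $a$ with $\|Q_a\xi\|^2\ge(1-3\varepsilon)/4$. Since $Q_a\xi$ is the average of $\xi-\pi(u)\xi$ over $u\in U_a$, some element of the finite set $\bigcup_aU_a$ moves $\xi$ by at least $\frac12\sqrt{1-3\varepsilon}$.
\end{proof}

The next proof builds polynomials out of commutators, in the manner of Ben-Or and Cleve~\cite{bc}; compare~\cite{bk}.

\begin{thm}\label{thm:commutator}
The group $\Gamma$ is generated by the transvections with a spare track, and contains all of them. It is perfect and equals $\Gamma_{p,n}(G)$.
\end{thm}
\begin{proof}
Every element of $U_a$ is a product of transvections that do not read the tracks of $V_{a+3}$. So $\Gamma$ is generated by transvections with a spare track.

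Commutators of the linear symbol permutations in $U_0,\dots,U_3$ give all elementary matrices between two different summands $V_a$ and $V_b$, and then all elementary matrices. Thus $\SL_n(\F)\le\Gamma$. In particular, every permutation of the tracks is realized in $\Gamma$ up to signs. Conjugating elements of $U_0$, we find that $\Gamma$ contains
\[
t_i(1),\qquad t_i(R_sx_j),\qquad t_i(x_jx_l)
\]
for all $s\in S$ and all distinct $i,j,l$.

Fix $i\ne j$. Let $\mathcal A$ be the set of local functions $\varphi$ that read neither track $i$ nor track $j$ and satisfy $t_i(\varphi)\in\Gamma$. It is an additive group containing $1$. If $\varphi\in\mathcal A$, then exchanging the tracks $i$ and $j$ shows that $t_j(\varphi)\in\Gamma$. For $s\in S$ and $l\notin\{i,j\}$ we have
\[
[t_i(R_sx_j),t_j(\varphi)]=t_i(\pm R_s\varphi),\qquad
[t_i(x_jx_l),t_j(\varphi)]=t_i(\pm x_l\varphi).
\]
So $\mathcal A$ is closed under all $R_g$ and under multiplication by $x_l$. It is then closed under multiplication by $R_gx_l$ as well, because $(R_gx_l)\varphi=R_g(x_l\,R_{g^{-1}}\varphi)$. Hence $\mathcal A$ contains all polynomials in the tracks other than $i$ and $j$. This proves the first assertion.

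Write $P=P_{p,n}(G)$. By Lemma~\ref{lem:alt}, $\Gamma$ contains $\Alt(\F^n)$. Conjugation by partial shifts preserves the set of transvections with a spare track, so $P$ normalizes $\Gamma$. On the other hand, $\Gamma$ is generated by even symbol permutations and by the $t_i(R_sx_j)$, and the latter are conjugates of $t_i(x_j)$ by partial shifts. Therefore $\Gamma$ is the normal closure of $\Alt(\F^n)$ in $P$. Since $\Alt(\F^n)$ is perfect, so is $\Gamma$, and $\Gamma\le[P,P]$.

Finally, $\sigma_i(g)$ and $\sigma_j(g)$ are conjugate under $\SL_n(\F)$, so they have the same image in $P/\Gamma$. Partial shifts of different tracks commute. Thus $P/\Gamma$ is abelian, and $\Gamma=[P,P]$.
\end{proof}

\begin{remark}
For odd $p$, allowing odd symbol permutations in the definition of $P$ does not change its commutator subgroup. Indeed, multiplying one track by a primitive root is an odd permutation of $\F^n$ which normalizes $\Gamma$ and commutes with all partial shifts.
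\end{remark}

\section{Periodic points}
In this section $G=\Z$. For a prime $\ell$, let $\Omega_\ell$ be the set of shift orbits of non-constant $\ell$-periodic configurations. It has $(p^{n\ell}-p^n)/\ell$ elements, and $\Gamma$ acts on it.

\begin{thm}\label{thm:periodic}
If $n\ge5$, then $\Gamma_{p,n}(\Z)$ acts on $\Omega_\ell$ as $\Alt(\Omega_\ell)$, for every prime $\ell$.
\end{thm}
\begin{proof}
All sequences in this proof are $\ell$-periodic. Let $J$ be a set of tracks, and suppose that the restriction $y_J$ of a configuration $y$ to $J$ is non-constant. As $\ell$ is prime, the $\ell$ windows of length $\ell$ in $y_J$ are distinct. So there is a local function reading only $J$ which sends $y_J$ to any prescribed sequence, and sends to $0$ every sequence that is not a shift of $y_J$. We only use transvections defined by such functions. They will have a spare track, and so lie in $\Gamma$.

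Fix a non-constant $u\in\F^\Z$, and let $u^{(i)}$ have $u$ on track $i$ and $0$ elsewhere. Given a non-constant configuration $y$, we may read one of its non-constant tracks in order to write $u$ on another track $i$, and then read track $i$ in order to erase all the others. This takes $y$ to $u^{(i)}$. The same procedure takes $u^{(i)}$ to any $u^{(i')}$, so the action is transitive.

Suppose next that $y$ is not a shift of $u^{(1)}$. There is a set $J$ of at most two tracks such that $y_J$ is non-constant and is not a shift of $u^{(1)}_J$. Indeed, if $y_j\ne0$ for some $j\ne1$, take $j$ together with a non-constant track; otherwise take $J=\{1\}$. Reading $J$, we write $u$ on a track $i\notin J\cup\{1\}$. We then continue as above to reach $u^{(2)}$, never reading track $1$. All these transvections fix $u^{(1)}$, so the action is $2$-transitive.

Finally, consider a transvection that adds $u$ to track $2$ when the tracks outside $\{2,3\}$ agree with those of $u^{(1)}$, and that fixes every configuration in which they do not agree with a shift of $u^{(1)}$. Its support in $\Omega_\ell$ consists of the orbits of the configurations equal to $u^{(1)}$ outside the tracks $2$ and $3$. There is a similar transvection for the tracks $4$ and $5$. The two supports meet only in the orbit of $u^{(1)}$, so the commutator is a $3$-cycle. The image of $\Gamma$ therefore contains $\Alt(\Omega_\ell)$, and equals it because $\Gamma$ is perfect.
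\end{proof}

Together with Theorem~\ref{thm:t}, this shows that the groups $\Alt(\Omega_\ell)$ are expanders with respect to the images of the fixed set $\bigcup_aU_a$ of automata of radius $1$.

\section{Wirings}
Let now $p=2$ and $G=\Z^d$. We assign roles to the tracks. There are some \emph{control} tracks, two \emph{data} tracks, two \emph{padding} tracks, and two further tracks numbered $w$ and $w'$. Any remaining tracks are ignored. We write $c$ for the contents of the control tracks.

\begin{definition}
A \emph{block automorphism} is given by a finite list of \emph{types} $\tau$. Each type consists of a non-empty finite set $D_\tau\subset\Z^d$, a permutation $\pi_\tau$ of $(\F^2)^{D_\tau}$, and a local function $\chi_\tau$ reading only control tracks. We require that, for every $c$, the \emph{blocks} $u+D_\tau$, over all pairs $(u,\tau)$ with $\chi_\tau(c)(u)=1$, be pairwise disjoint. The automorphism applies $\pi_\tau$ to the data on each such block, and changes nothing else.
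\end{definition}

\begin{lemma}\label{lem:block}
Every block automorphism belongs to $\Gamma$.
\end{lemma}
\begin{proof}
The types may be treated one at a time. Extend $\pi_\tau$ by the identity on the padding tracks. It becomes an even permutation of $\F^k$, with $k=4|D_\tau|\ge4$. By Lemma~\ref{lem:alt}, it suffices to treat a map that adds to one specified bit of each block, the \emph{target}, a function of the other bits of that block.

Say that the targets lie on track $i$. Let $\chi$ be the local function of the control tracks that indicates the sites carrying a target. Let $\psi$ be the local function which equals the amount to be added at these sites, and vanishes elsewhere. Since the blocks are disjoint, changing target bits does not change $\psi$.

Apply in succession
\[
t_w(\psi),\qquad t_i(\chi x_w),\qquad t_w(\psi),\qquad t_i(\chi x_w).
\]
The track $x_w$ is restored, and $x_i$ is increased by $\chi(x_w+\psi)+\chi x_w=\psi$. Each of the four transvections has $w'$ as a spare track, so lies in $\Gamma$ by Theorem~\ref{thm:commutator}.
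\end{proof}

\begin{definition}
A \emph{wiring} assigns to each control configuration $c$ an injective partially defined map $s_c$ from $\Z^d$ to itself. We require that the existence of $s_c(u)$, and the vector $s_c(u)-u$, be determined by the pattern of $c$ in a ball of fixed radius around $u$. The connected components of the graph of $s_c$ are the \emph{wires} of $c$.

The wiring is \emph{$N$-aperiodic} if there are no $c$, $u$ and $1\le j\le N$ such that $s_c^j(u)$ is defined and $c$ is invariant under translation by $s_c^j(u)-u$.
\end{definition}

A wiring $s$ gives an action of $\Aut(\F^\Z)$ on $X$, as follows. Each site $u$ carries two data cells $u^+$ and $u^-$. Define a permutation $b_c$ of the set of data cells by
\[
b_c(u^+)=\begin{cases}s_c(u)^+&\text{if defined},\\u^-&\text{otherwise},\end{cases}
\qquad
b_c(u^-)=\begin{cases}s_c^{-1}(u)^-&\text{if defined},\\u^+&\text{otherwise}.\end{cases}
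\]
Thus $b_c$ runs forwards along a wire on one data track and back on the other. If $z$ denotes the data and $a$ is a cell, put $z_a=(z(b_c^ka))_{k\in\Z}\in\F^\Z$. For $f\in\Aut(\F^\Z)$, let $\theta_s(f)$ write $f(z_a)_0$ in each cell $a$, and leave all other tracks unchanged.

This is a cellular automaton. Since $f$ commutes with the shift, $\theta_s(f)$ replaces each $z_a$ by $f(z_a)$. Hence
\[
\theta_s\colon\Aut(\F^\Z)\to\Aut(X)
\]
is a homomorphism. It is injective as soon as some $c$ has an infinite wire, because $b_c$ then has an infinite orbit, along which $z_a$ is arbitrary.

\begin{thm}\label{thm:wiring}
Let $r\ge1$, and suppose that $f$ and $f^{-1}$ have radius at most $r$. If the wiring $s$ is $10r$-aperiodic, then $\theta_s(f)\in\Gamma$.
\end{thm}
\begin{proof}
Put $N=10r$. In this proof, distances between sites or cells are measured along wires.

There is an $R$ with the following property: whenever $v=s_c^j(u)$ with $1\le j\le N$, the patterns of $c$ in the $R$-balls of $\Z^d$ around $u$ and $v$ are different. Otherwise we could take counterexamples with $u=0$ and $R\to\infty$, and pass to a subsequence along which $j$ and $v$ are constant and $c$ converges. The limit would contradict $N$-aperiodicity.

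We now select \emph{markers}, as in Krieger's marker lemma~\cite{krieger}. List the finitely many $R$-patterns. For each in turn, mark every site that carries this pattern and has no previously marked site within distance $N$. The markers are determined by $c$ locally and equivariantly. Distinct markers on a wire are more than $N$ apart, and every site is within distance $N$ of a marker.

Let $s'$ be the wiring obtained by making $s_c$ undefined at the markers. Its wires are finite paths with at most $2N+1$ sites. The automaton $\theta_{s'}(f)$ permutes the data on each of them separately, so it is a block automorphism. By Lemma~\ref{lem:block}, it remains to show that
\[
h=\theta_{s'}(f)^{-1}\theta_s(f)=\theta_{s'}(f^{-1})\,\theta_s(f)
\]
is a block automorphism too.

The permutations of cells associated with $s$ and $s'$, and also their inverses, differ only within distance $1$ of a marker. Therefore $\theta_s(f)$ and $\theta_{s'}(f)$ write the same value in every cell at distance more than $r+1$ from the markers. It follows that $h$ does not change any cell at distance more than $2r+1$ from the markers. Moreover, the value that $h$ writes in a cell depends only on $c$ and on the data within distance $2r$ of that cell.

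Take as blocks the sets of sites within distance $4r+1$ of a marker, one block for each marker. They are disjoint, since $N\ge8r+2$. The map $h$ changes nothing outside the blocks, and its effect on each block depends only on $c$ and on the data in that block. As $h$ is bijective and fixes $c$, it acts on the data of each block by a permutation. The shape of a block and this permutation are determined by $c$ in a bounded neighbourhood of the marker, so there are finitely many types.
\end{proof}

To obtain one wiring that works for all $r$, we use the following theorem of Kari~\cite{kari}. There are a finite set $T$ of tiles, each carrying an arrow in $\{\pm e_1,\pm e_2\}$, and a local rule saying whether a configuration in $T^{\Z^2}$ is \emph{valid} at a given site, with two properties:
\begin{itemize}
\item[(K1)] some configuration is valid at every site;
\item[(K2)] in any configuration, an infinite path that follows the arrows and meets only valid sites visits all the sites of arbitrarily large squares.
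\end{itemize}

\begin{coro}\label{coro:main}
Let $A$ range over all finite alphabets.
\begin{enumerate}
\item Every finitely generated subgroup of $\Aut(A^\Z)$ embeds in the Kazhdan group $\Gamma_{2,16}(\Z)$. This group in turn embeds in the automorphism group of every infinite mixing shift of finite type.
\item There is an $n\ge16$ such that all the groups $\Aut(A^\Z)$ embed in the Kazhdan group $\Gamma_{2,n}(\Z^2)$.
\end{enumerate}
\end{coro}
\begin{proof}
By the theorem of Kim and Roush quoted in the introduction, we may assume that $A=\F_2$. That theorem also gives the last assertion of (1).

(1) Let $H\le\Aut(\F^\Z)$ have a finite symmetric generating set consisting of automata of radius at most $r$, where $r\ge1$, and put $N=10r$. Use one control track, so that seven of the sixteen tracks have a role. Set $s_c(u)=u+1$ if $c$ has exactly one $1$ in the interval $[u,u+2N]$, and leave $s_c(u)$ undefined otherwise.

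If $c$ has a period $j\le N$, then every such interval contains either no $1$ or at least two. So the wiring is $N$-aperiodic. The configuration with a $1$ exactly at the multiples of $2N+1$ has an infinite wire, so $\theta_s$ is injective. By Theorem~\ref{thm:wiring} it maps the generators of $H$, and hence all of $H$, into $\Gamma_{2,16}(\Z)$.

(2) Take enough control tracks that their alphabet maps onto $T\times\{\pm e_1,\pm e_2\}$, and fix such a surjection. Each site then carries a tile and an additional \emph{pointer}. Set $s_c(u)=v$ if the tiling is valid at $u$, the arrow of the tile at $u$ points to $v$, and the pointer at $v$ points back to $u$. The pointers make $s_c$ injective, so this is a wiring.

Suppose that $v=s_c^j(u)$ for some $j\ge1$, and that $c$ is invariant under translation by $v-u$. Then $s_c^m(u)$ is defined for all $m\ge0$. These sites form an infinite valid path that stays within bounded distance of a line, contradicting (K2). Thus the wiring is $N$-aperiodic for every $N$, and Theorem~\ref{thm:wiring} shows that the entire image of $\theta_s$ lies in $\Gamma_{2,n}(\Z^2)$.

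It remains to see that $\theta_s$ is injective. Take a tiling as in (K1), and follow its arrows from the origin. By (K2) the resulting path visits infinitely many sites, so it never returns to a site. We may therefore choose the pointers to point backwards along it, and we obtain an infinite wire.
\end{proof}

The second dimension enters only through the existence of a wiring that has an infinite wire and is $N$-aperiodic for all $N$. We do not know whether $\Gamma_{2,16}(\Z)$ nevertheless contains a copy of the whole of $\Aut(\F_2^\Z)$. We also leave open whether the first assertion of the Main theorem has an analogue for alphabets whose size is not a prime power.

\end{document}
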